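\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\db}{\bar\partial_b}
\newcommand{\dbs}{\bar\partial_b^{*}}
\newcommand{\Lb}{\bar L}
\newcommand{\Ld}{\bar L^{\dagger}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CRP}[1]{\textup{(CR-$P_{#1}$)}}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Compactness of the complex Green operator]
{A Short Proof of Compactness of the Complex Green Operator on
CR-Manifolds of Hypersurface Type}
\author{Claude}
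\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Raich's theorem that \CRP{q} and
\CRP{n-1-q} imply compactness of the complex Green operator on
$H^s_{0,q}(M)$ for every $s\geq 0$. A global two-term splitting of forms
takes the place of the decomposition into three cones, and an index count
takes the place of elliptic regularization. The sharp G{\aa}rding
inequality is not needed.
\end{abstract}

\maketitle

\section{Introduction and Results}

This article contains a simpler proof of the main theorem of \cite{Rai10},
which gives a potential theoretic criterion for compactness of the complex
Green operator. We show that the criterion follows from one integration by
parts, two short operator identities, and the stability of the Fredholm
index.

The complex Green operator $G_q$ inverts the Kohn Laplacian
$\Box_b=\dbs\db+\db\dbs$ on $(0,q)$-forms, modulo the space $\cH^q$ of
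harmonic forms. It exists when $\db$ has closed range. Closed range was
established for boundaries of pseudoconvex domains by Shaw, Boas and Shaw,
and Kohn \cite{Sha85,BS86,Koh86}, and for embedded pseudoconvex
CR-manifolds of hypersurface type of dimension at least five by Nicoara
\cite{Nic06}. On boundaries of domains, Raich and Straube \cite{RS08}
derived compactness of $G_q$ from Catlin's property $(P)$ \cite{Cat84},
assumed at the levels $q$ and $n-1-q$. Raich \cite{Rai10} then treated
higher codimension, using a weighted microlocal norm modeled on Nicoara's.

Two later proofs are known to us; see \cite{BiS17} for a survey. Straube
\cite{Str12} passes locally to a hypersurface and adapts the
$\dbar$-Neumann arguments of \cite{RS08}, which also removes the
orientability assumption. The proof of Khanh, Pinton, and Zampieri
\cite{KPZ12} is the shortest, needs no embedding, and is the closest to
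ours. It quotes a weighted estimate from \cite{Kha10} and decomposes forms
along three cones in frequency space. On two cones the Levi form is
handled by an argument from \cite{Nic06} that rests on the sharp
G{\aa}rding inequality for systems, and on the third there is an elliptic
estimate. Both proofs yield the $L^2$ compactness estimate. The passage to
$H^s$ is a further step, made by elliptic regularization in
\cite[\S5.3]{Rai10}, following \cite{KN65}.

We prove the full statement, which reads as follows. The terms are defined
in Section~\ref{sec:def}.

\begin{thm}\label{thm:main}
Let $M$ be a smooth, compact, orientable, weakly pseudoconvex CR-manifold
of hypersurface type and dimension $2n-1\geq5$. Let $1\leq q\leq n-2$, and
suppose that \CRP{q} and \CRP{n-1-q} hold. Then for every $s\geq0$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the operators $\db$ and $\dbs$ from $H^s_{0,q}(M)$, and those into
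$H^s_{0,q}(M)$, have closed range in $H^s$;
\item $G_q$ exists and is compact on $H^s_{0,q}(M)$;
\item $\cH^q$ is finite dimensional and consists of smooth forms.
\end{enumerate}
\end{thm}

The hypotheses are symmetric in $q$ and $n-1-q$, so the conclusions hold
at both levels. In \cite{Rai10}, $M$ lies in $\C^N$ and carries the
induced metric. As in \cite{KPZ12}, the embedding plays no role here.

The main simplification is the way forms are split. Let $\cT$ be a
symmetric derivative in the direction transverse to the complex tangent
space, and put
\[
\Lambda=(1+\Box_b+\cT^2)^{1/2},\qquad
\Psi^\pm=\tfrac12(1\pm\Lambda^{-1}\cT).
\]
Then $\Psi^++\Psi^-=1$. Because $\Lambda^2-\cT^2=1+\Box_b$, the operator
$\pm\cT$ acts on $\Psi^\pm u$ as the positive operator $\Lambda$, up to an
error controlled by $u$, $\db u$, and $\dbs u$ in $L^2$
(Lemma~\ref{lem:split}). There are thus no cones, no third component to
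estimate, and no dependence of the splitting on the weights. The
positivity we need comes from completing a square
(Lemma~\ref{lem:square}). The second simplification is that conjugation by
$\Lambda^s$ changes $\Box_b$ by a compact operator. Counting dimensions
then gives existence and regularity together (Lemma~\ref{lem:index}).

Several ingredients are borrowed. The symbol of $\Lambda$ is essentially
the one Kohn used for harmonic extension \cite{Koh86,Koh02}. Comparing it
with the symbol of $\cT$, and taking a square root of $\cT$ on a cone, are
part of Kohn's method as presented in \cite[\S\S3--4]{Kha17}. The formula
for $\Psi^\pm$ imitates the half-wave decomposition for the wave equation.
Lemma~\ref{lem:weighted} is a form of the tangential
Kohn--Morrey--H\"ormander inequality \cite{Nic06,Kha10}, with the weight
exponentiated as in \cite{McN02,KPZ12}. The principle that compactness
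implies regularity is due to Kohn and Nirenberg \cite{KN65}, and the index
count is the one familiar from elliptic theory. We quote no estimate for
$\db$. Beyond basic functional analysis, we use only the lemmas of
Friedrichs and Rellich and the facts about pseudodifferential operators
stated in Section~\ref{subsec:psido}.

\section{Definitions and Notation}\label{sec:def}

\subsection{CR-manifolds and the operator $\db$}
Let $M$ be a compact manifold of dimension $2n-1$ without boundary. A
CR-structure of hypersurface type is an involutive subbundle $T^{1,0}M$ of
$TM\otimes\C$ of rank $n-1$ that meets its conjugate $T^{0,1}M$ only in
zero. Fix a Hermitian metric on $T^{1,0}M$ and a smooth volume element.
Since $M$ is orientable, we can also fix a purely imaginary vector field
$T$ that is everywhere transverse to $T^{1,0}M\oplus T^{0,1}M$. Let
$\gamma$ be the $1$-form that annihilates this sum and has $\gamma(T)=-1$.

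In a local orthonormal frame $L_1,\dots,L_{n-1}$ of $T^{1,0}M$,
\begin{equation}\label{eq:bracket}
[L_j,\Lb_k]=c_{jk}T+\sum_\ell\big(d^\ell_{jk}L_\ell-\bar d^\ell_{kj}\Lb_\ell\big)
\end{equation}
with smooth coefficients. The Hermitian form $c$ with matrix
$c_{jk}=d\gamma(L_j,\Lb_k)$ is the Levi form. We call $M$
\textbf{weakly pseudoconvex} if $T$ can be chosen so that $c\geq0$, and we
make such a choice.

A $(0,q)$-form is a section of $\bigwedge^q(T^{0,1}M)^*$. If
$\bar\omega_1,\dots,\bar\omega_{n-1}$ is the frame dual to
$\Lb_1,\dots,\Lb_{n-1}$, the products $\bar\omega_J$, with $J$ increasing,
are orthonormal. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$
inner product and norm. The exterior derivative induces $\db$, which
satisfies $\db^2=0$, and $\dbs$ is its formal adjoint. Both act on
distributions. On $H^s$ each is regarded as an unbounded operator, defined
on the forms in $H^s$ that it maps into $H^s$.

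Friedrichs' lemma \cite{Fri44} says that for a first order differential
operator $P$ between vector bundles on $M$, smooth sections are dense in
$\{u\in L^2:Pu\in L^2\}$ for the graph norm. In particular, $\dbs$ is the
Hilbert space adjoint of $\db$ on $L^2$. For $(0,q)$-forms set
\[
Du=(\db u,\dbs u),\qquad V=\{u\in L^2_{0,q}(M):Du\in L^2\},\qquad
\|u\|_V^2=\|u\|^2+\|Du\|^2.
\]
Then $\Box_b=D^*D$ and $\cH^q=\{u\in V:Du=0\}$. The $L^2$ domain of
$\Box_b$ consists of those $u\in V$ for which $\dbs\db u$ and $\db\dbs u$
lie in $L^2$. The \textbf{complex Green operator} $G_q$, when it exists,
is the bounded inverse of $\Box_b$ on $(\cH^q)^\perp$, extended by zero on
$\cH^q$.

\subsection{Property \CRP{q}}
For a smooth real function $\lambda$, regard $\partial_b\lambda$ and
$\db\lambda$ as $1$-forms that vanish on $T$. Let $\Theta_\lambda$ be the
Hermitian form on $T^{1,0}M$ given by
$\frac12d(\db\lambda-\partial_b\lambda)$, that is, by
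$\frac12(\partial_b\db\lambda-\db\partial_b\lambda)$. By
\eqref{eq:bracket}, its matrix is
\begin{equation}\label{eq:hess}
\lambda_{jk}=\frac12\Big(L_j\Lb_k\lambda+\Lb_kL_j\lambda
+\sum_\ell\big(d^\ell_{jk}L_\ell\lambda+\bar d^\ell_{kj}\Lb_\ell\lambda\big)\Big).
\end{equation}

\begin{defn}[\cite{Rai10}]\label{def:P}
The manifold $M$ has \textbf{property \CRP{q}} if for each $A>0$ there are
a smooth function $\lambda:M\to[0,1]$ and a number $A_0>0$ such that
\[
\sum_{j=1}^q(\Theta_\lambda+A_0c)(Z_j,\bar Z_j)\geq A
\]
for all $x\in M$ and all orthonormal $Z_1,\dots,Z_q\in T^{1,0}_xM$.
\end{defn}

\begin{rem}
In \cite{Rai10}, $\lambda$ is defined near $M$ in $\C^N$, but only its
restriction to $M$ matters. For such $\lambda$, the pullback of
$\dbar\lambda-\partial\lambda$ to $M$ equals
$\db\lambda-\partial_b\lambda+g\gamma$ for a real function $g$. Applying
$d$ gives $\partial\dbar\lambda=\Theta_\lambda+\frac12gc$ on $T^{1,0}M$.
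Taking $A_0>\max|g|$, we recover Raich's observation that Catlin's
property $(P_q)$ implies \CRP{q}.
\end{rem}

Throughout, $C$ denotes a constant that is independent of $A$, $A_0$, and
$\lambda$. The constant $C_A$ may depend on all three.

\section{Local Frames and Pseudodifferential Operators}

\subsection{$\db$ and its adjoint in a frame}
Cover $M$ by finitely many open sets $U_\nu$, each relatively compact in
the domain of an orthonormal frame. Fix a subordinate partition of unity
$\{\zeta_\nu\}$. On $U_\nu$, let $e_j=\bar\omega_j\wedge{}$, and let
$\iota_j$ be its pointwise adjoint. In the basis $\bar\omega_J$ these are
constant matrices, and
\begin{equation}\label{eq:car}
e_k\iota_j+\iota_je_k=\delta_{jk}.
\end{equation}
Vector fields act on the coefficients of a form, so they commute with
$e_j$ and $\iota_j$. We have
\begin{equation}\label{eq:local}
\db=\sum_je_j\Lb_j+O(1),\qquad \dbs=-\sum_j\iota_jL_j+O(1),
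\end{equation}
where $O(1)$ means multiplication by a matrix function bounded by $C$.

A Hermitian form $h$ on $T^{1,0}M$, with matrix $h_{jk}=h(L_j,\Lb_k)$,
acts on forms in two ways:
\begin{equation}\label{eq:hpm}
h^+=\sum_{j,k}h_{jk}\,e_k\iota_j,\qquad
h^-=\sum_{j,k}h_{jk}\,\iota_je_k.
\end{equation}
By Lemma~\ref{lem:alg}, these are globally defined Hermitian
endomorphisms.

\subsection{Pseudodifferential operators}\label{subsec:psido}
Choose a connection $\nabla$ on the forms of each degree, and put
$\cT=\frac12(\nabla_T+\nabla_T^*)$. This operator is formally
self-adjoint. Since $T$ is purely imaginary, $\cT=T+O(1)$ on each $U_\nu$.
By \eqref{eq:car} and \eqref{eq:local}, the principal symbol of
$1+\Box_b+\cT^2$ is the scalar $\sum_j|\xi(L_j)|^2+|\xi(T)|^2$, which is
positive for real $\xi\neq0$. So $1+\Box_b+\cT^2$ is elliptic, formally
self-adjoint, and bounded below by $1$. Its powers
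\[
\Lambda^s=(1+\Box_b+\cT^2)^{s/2},\qquad s\in\R,
\]
are defined by the spectral theorem and preserve the degree of a form. We
use three standard facts about classical pseudodifferential operators on a
closed manifold \cite{See67,Shu01}.
\begin{itemize}
\item Real powers of a positive self-adjoint elliptic differential
operator are pseudodifferential operators, with the corresponding powers
of the principal symbol. Thus $\Lambda^s$ has order $s$ and scalar
principal symbol, and $\|u\|_s=\|\Lambda^su\|$ is a norm for $H^s$.
\item Orders add under composition, and an operator of order $r$ maps
$H^s$ boundedly to $H^{s-r}$.
\item If two operators have orders $r$ and $r'$, and one of them has
scalar principal symbol, then their commutator has order $r+r'-1$.
\end{itemize}

Set $\Psi^\pm=\frac12(1\pm\Lambda^{-1}\cT)$, so that $\Psi^++\Psi^-=1$.

\begin{lem}\label{lem:split}
Let $u$ be a smooth $(0,q)$-form and $v=\zeta_\nu\Psi^\pm u$. Then
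\[
\|v\|_V+\|(\Lambda\mp\cT)v\|\leq C\|u\|_V
\qquad\text{and}\qquad \|v\|_{-1/2}\leq C\|u\|_{-1/2}.
\]
\end{lem}

\begin{proof}
The operator $\zeta_\nu\Psi^\pm$ has order $0$ and scalar principal
symbol, so its commutators with $\db$ and $\dbs$ have order $0$. This
gives the bounds for $\|v\|_V$ and $\|v\|_{-1/2}$. Next, since
$\Lambda^2-\cT^2=1+D^*D$,
\[
2(\Lambda\mp\cT)\Psi^\pm=\Lambda-\cT\Lambda^{-1}\cT
=(\Lambda^{-1}D^*)D+\Lambda^{-1}-[\cT,\Lambda^{-1}]\cT.
\]
The operators $\Lambda^{-1}D^*$, $\Lambda^{-1}$, and
$[\cT,\Lambda^{-1}]\cT$ have order at most $0$. Hence
$\|(\Lambda\mp\cT)\Psi^\pm u\|\leq C\|u\|_V$. Finally,
$[\Lambda\mp\cT,\zeta_\nu]$ has order $0$.
\end{proof}

\begin{lem}\label{lem:square}
Let $B\geq0$ be a smooth Hermitian endomorphism of the bundle of
$(0,q)$-forms, and let $a\in\R$. There is a constant $C_{B,a}$ such that,
for all smooth $v$,
\[
\Rre\big(B(\Lambda-a)v,v\big)\geq-C_{B,a}\|v\|_{-1/2}^2.
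\]
\end{lem}

\begin{proof}
Put $S=\Lambda^{1/2}-\frac a2\Lambda^{-1/2}$, so that
$\Lambda-a=S^2-\frac{a^2}4\Lambda^{-1}$. Since $S$ is symmetric and
$BS^2+S^2B=2SBS+[[B,S],S]$,
\[
\Rre\big(B(\Lambda-a)v,v\big)=(BSv,Sv)+\Rre(Ev,v),\qquad
E=\tfrac12[[B,S],S]-\tfrac{a^2}4B\Lambda^{-1}.
\]
The first term is nonnegative. As $S$ has order $\frac12$ and scalar
principal symbol, $E$ has order $-1$. Therefore
$|(Ev,v)|\leq\|Ev\|_{1/2}\|v\|_{-1/2}\leq C_{B,a}\|v\|_{-1/2}^2$.
\end{proof}

\section{The Basic Estimate}

In this section we prove the following estimate.

\begin{prop}\label{prop:basic}
Under the hypotheses of Theorem~\ref{thm:main}, for every $A>0$,
\begin{equation}\label{eq:basic}
A\|u\|^2\leq C\|u\|_V^2+C_A\|u\|_{-1/2}^2,\qquad u\in V.
\end{equation}
Consequently, the inclusion of $V$ in $L^2_{0,q}(M)$ is compact.
\end{prop}

\subsection{The local estimate}
We write $(u,v)_\phi=(e^{-\phi}u,v)$, with associated norm
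$\|\cdot\|_\phi$.

\begin{lem}\label{lem:weighted}
Let $\lambda:M\to[0,1]$ be smooth and $\phi=e^{\lambda-2}$. For either
sign and every smooth $(0,q)$-form $v$ supported in some $U_\nu$,
\begin{equation}\label{eq:weighted}
\Rre\big(\pm c^\pm\cT v+\phi\,\Theta_\lambda^\pm v,\,v\big)_\phi
\leq C\|v\|_V^2.
\end{equation}
\end{lem}

\begin{proof}
We begin with the upper sign. Let $P=\sum_ke_k\Lb_k$, and let $\dagger$
denote the formal adjoint for $(\cdot,\cdot)_\phi$. Then
\[
\Ld_j=-L_j+L_j\phi+f_j,\qquad P^\dagger=\sum_j\iota_j\Ld_j,
\]
where the smooth functions $f_j$ do not depend on $\phi$. Expanding
$P^\dagger P+PP^\dagger$ with \eqref{eq:car} gives
\begin{equation}\label{eq:bochner}
\|Pv\|_\phi^2+\|P^\dagger v\|_\phi^2
=\sum_j\|\Lb_jv\|_\phi^2
+\sum_{j,k}\big(e_k\iota_j[\Lb_k,\Ld_j]v,v\big)_\phi.
\end{equation}
Here $[\Lb_k,\Ld_j]=[L_j,\Lb_k]+\Lb_kL_j\phi+O(1)$. Insert
\eqref{eq:bracket} and substitute $L_\ell=-\Ld_\ell+L_\ell\phi+f_\ell$.
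By \eqref{eq:bracket} and \eqref{eq:hess},
$\Lb_kL_j\phi+\sum_\ell d^\ell_{jk}L_\ell\phi
=\phi_{jk}-\frac12c_{jk}(T\phi)$, so we obtain
\[
[\Lb_k,\Ld_j]=c_{jk}T+\phi_{jk}-\tfrac12c_{jk}(T\phi)
-\sum_\ell\big(d^\ell_{jk}\Ld_\ell+\bar d^\ell_{kj}\Lb_\ell\big)+O(1).
\]
Take real parts in \eqref{eq:bochner}. The term with $T\phi$ drops out,
because $T\phi$ is purely imaginary and $c^+$ is Hermitian. Since
\[
(d^\ell_{jk}\Ld_\ell e_k\iota_jv,v)_\phi
=\big(e_k\iota_jv,\Lb_\ell(\bar d^\ell_{jk}v)\big)_\phi,
\]
the sum over $\ell$ contributes at most
$\sum_j\|\Lb_jv\|_\phi^2+C\|v\|_\phi^2$ in absolute value. Replacing $T$
by $\cT$ costs another $C\|v\|_\phi^2$. Thus
\begin{equation}\label{eq:kmh}
\Rre\big(c^+\cT v+\Theta_\phi^+v,v\big)_\phi
\leq\|Pv\|_\phi^2+\|P^\dagger v\|_\phi^2+C\|v\|_\phi^2.
\end{equation}

Now let $\beta=\sum_j(L_j\lambda)\iota_j$, and let $P^*$ be the unweighted
adjoint of $P$. From $\phi=e^{\lambda-2}$ we get
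\[
\Theta_\phi^+=\phi\,\Theta_\lambda^++\phi\,\beta^*\beta,\qquad
P^\dagger=P^*+\phi\beta.
\]
By \eqref{eq:local}, $\|Pv\|+\|P^*v\|\leq C\|v\|_V$. Hence the right side
of \eqref{eq:kmh} is at most $C\|v\|_V^2+2\|\phi\beta v\|_\phi^2$. As
$0<\phi<\frac12$, we have
$2\|\phi\beta v\|_\phi^2\leq(\phi\beta^*\beta v,v)_\phi$. Canceling this
term against the left side proves \eqref{eq:weighted} with the upper sign.

For the lower sign, make the replacements
\[
L_j\leftrightarrow\Lb_j,\qquad e_j\leftrightarrow\iota_j,\qquad
T\to-T,\qquad \cT\to-\cT,\qquad c_{jk}\to c_{kj},\qquad
d^\ell_{jk}\to\bar d^\ell_{jk}.
\]
They turn \eqref{eq:bracket} into its complex conjugate and preserve
\eqref{eq:car}. They change $\lambda_{jk}$ in \eqref{eq:hess} into
$\lambda_{kj}$, and therefore change $c^+$ and $\Theta_\lambda^+$ into
$c^-$ and $\Theta_\lambda^-$. The operator $P$ becomes
$\sum_k\iota_kL_k=-\dbs+O(1)$, so $\|Pv\|+\|P^*v\|\leq C\|v\|_V$ still
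holds. The same computation now gives \eqref{eq:weighted} with the lower
sign.
\end{proof}

\subsection{Proof of Proposition \ref{prop:basic}}
Fix $A>0$ and a sign. Take $\lambda$ and $A_0$ from \CRP{q} for the upper
sign, and from \CRP{n-1-q} for the lower sign. By Lemma~\ref{lem:alg},
$c^\pm\geq0$ and $\Theta_\lambda^\pm+A_0c^\pm\geq A$ on $(0,q)$-forms.
Since $\phi=e^{\lambda-2}$ lies between $e^{-2}$ and $1$,
\[
\phi\,\Theta_\lambda^\pm\geq e^{-2}A-A_0c^\pm.
\]
Put $B=e^{-\phi}c^\pm$, so that $0\leq B\leq C$. For smooth $v$ supported
in $U_\nu$, Lemma~\ref{lem:weighted} gives
\[
e^{-3}A\|v\|^2+\Rre\big(B(\pm\cT-A_0)v,v\big)\leq C\|v\|_V^2.
\]
Write $\pm\cT-A_0=(\Lambda-A_0)-(\Lambda\mp\cT)$. Apply
Lemma~\ref{lem:square} to the first part and the Cauchy--Schwarz
inequality to the second. The result is
\[
A\|v\|^2\leq C\big(\|v\|_V^2+\|(\Lambda\mp\cT)v\|^2\big)
+C_A\|v\|_{-1/2}^2.
\]
If $u$ is smooth and $v=\zeta_\nu\Psi^\pm u$, then Lemma~\ref{lem:split}
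bounds the right side by $C\|u\|_V^2+C_A\|u\|_{-1/2}^2$. The form $u$ is
the sum of these finitely many pieces, so \eqref{eq:basic} holds for
smooth $u$. By Friedrichs' lemma it holds on $V$.

By Rellich's lemma, a bounded sequence in $V$ has a subsequence that
converges in $H^{-1/2}$. Applying \eqref{eq:basic} to differences, with
$A$ arbitrarily large, shows that this subsequence is Cauchy in $L^2$.
\qed

\section{Existence and Compactness of the Complex Green Operator}

From here on, the only consequence of the hypotheses that we use is the
compactness of the inclusion $V\to L^2$.

\subsection{The index of $\Box_b$}
Let $V'$ be the space of bounded conjugate-linear functionals on $V$, with
the pairing again written $(\cdot,\cdot)$. Smooth forms are dense in $V$,
so $V'$ is a space of distributions. By duality, the inclusion $L^2\to V'$
is compact and $D^*:L^2\to V'$ is bounded. By the Riesz representation
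theorem, $1+D^*D:V\to V'$ is an isomorphism.

For $s\geq0$, put $V^s=\Lambda^{-s}V$ and $W^s=\Lambda^{-s}V'$, normed so
that $\Lambda^s$ is an isometry onto $V$ and $V'$, respectively. By the
commutator rule,
\begin{equation}\label{eq:conj}
\Lambda^sD\Lambda^{-s}=D+R,\qquad \Lambda^sD^*\Lambda^{-s}=D^*+R',
\end{equation}
where $R$ and $R'$ have order $0$. This has two immediate consequences.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $V^s=\{u\in H^s_{0,q}(M):Du\in H^s\}$, with norm equivalent to
$\|u\|_s+\|Du\|_s$, and the inclusion $V^s\to H^s$ is compact.
\item The inclusion $H^s\to W^s$ and the map $D^*:H^s\to W^s$ are bounded.
\end{enumerate}
By (a), $\Lambda^{-s}$ is bounded on $V$, and hence on $V'$ by duality. So
$V^s\subset V$ and $W^s\subset V'$ continuously.

\begin{lem}\label{lem:index}
The space $\cH^q$ is finite dimensional and consists of smooth forms. Let
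$H_qf=\sum_i(f,h_i)h_i$, where $\{h_i\}$ is an orthonormal basis of
$\cH^q$. For each $f\in V'$ there is a unique $Gf\in V$ with
\[
\Box_bGf=f-H_qf,\qquad Gf\perp\cH^q,
\]
and $G:W^s\to V^s$ is bounded for every $s\geq0$.
\end{lem}

\begin{proof}
By \eqref{eq:conj},
\[
\Lambda^s\Box_b\Lambda^{-s}=(1+D^*D)+D^*R+R'D+(R'R-1).
\]
As maps from $V$ to $V'$, the first term is an isomorphism and the other
three are compact, because each factors through $V\to L^2$ or through
$L^2\to V'$. Hence $\Box_b:V^s\to W^s$ is Fredholm of index zero.

For $u,h\in V$ we have $(\Box_bu,h)=(Du,Dh)$. So the kernel of $\Box_b$ on
$V^s$ is $\cH^q\cap V^s$, and the case $s=0$ shows that
$\dim\cH^q<\infty$. The same identity shows that the range $\Box_bV^s$ is
contained in
\[
N^s=\{f\in W^s:(f,h)=0\text{ for all }h\in\cH^q\}.
\]
Since $W^s$ contains all smooth forms, $N^s$ has codimension $\dim\cH^q$
in $W^s$. Therefore
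\[
\dim\cH^q=\codim N^s\leq\codim\Box_bV^s=\dim(\cH^q\cap V^s)\leq\dim\cH^q,
\]
and equality holds throughout. Thus $\cH^q\subset V^s$ for every $s$, so
harmonic forms are smooth. Moreover, $\Box_b$ maps
$V^s\cap(\cH^q)^\perp$ bijectively onto $N^s$, and its inverse is bounded
by the open mapping theorem. For $f\in W^s$, apply this inverse to
$f-H_qf\in N^s$. By uniqueness in the case $s=0$, the result does not
depend on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Part (iii) is contained in Lemma~\ref{lem:index}.

Let $\Pi$ be the orthogonal projection of $L^2_{0,q}(M)$ onto
$(\ker\db)^\perp$. The space $\ker\db$ contains $\cH^q$ and the range of
$\db$. So whenever $u$ and $\db u$ are in $L^2$,
\begin{equation}\label{eq:proj}
\db\Pi u=\db u,\qquad \dbs\Pi u=0,\qquad \Pi u\in V\cap(\cH^q)^\perp.
\end{equation}
For $f\in L^2_{0,q}(M)$ and smooth $\psi$, it follows that
\[
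(\db Gf,\db\psi)=(DGf,D\Pi\psi)=(f-H_qf,\Pi\psi)=(\Pi f,\psi).
\]
Hence
\begin{equation}\label{eq:hodge}
\dbs\db Gf=\Pi f,\qquad \db\dbs Gf=f-\Pi f-H_qf.
\end{equation}
In particular, $Gf$ lies in the $L^2$ domain of $\Box_b$, so $G_q$ exists
and is the restriction of $G$ to $L^2$. On $H^s_{0,q}(M)$ it is the
composition
\[
H^s\longrightarrow W^s\xrightarrow{\ G\ }V^s\longrightarrow H^s
\]
of bounded maps, the last of which is compact. This proves (ii).

For (i), suppose that $u_k\in H^s_{0,q}(M)$ and $\db u_k\to f$ in $H^s$.
By \eqref{eq:proj}, $\Box_b\Pi u_k=\dbs\db u_k$, so
$\Pi u_k=G\dbs\db u_k$. By (b) and Lemma~\ref{lem:index}, $\Pi u_k$
converges in $V^s$ to $u=G\dbs f$. By (a), $u\in H^s$ and $\db u=f$. So
$\db$ has closed range on $H^s_{0,q}(M)$. The same argument, with $\db$
and $\dbs$ interchanged (also in the definition of $\Pi$), applies to
$\dbs$.

Finally, let $f\in H^s_{0,q}(M)$, so that $\db Gf$ and $\dbs Gf$ are in
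$H^s$. If $f$ is in the closure of the range of $\db$, then
$\Pi f=H_qf=0$, and \eqref{eq:hodge} gives $f=\db(\dbs Gf)$. If $f$ is in
the closure of the range of $\dbs$, then $\Pi f=f$, and \eqref{eq:hodge}
gives $f=\dbs(\db Gf)$. These two ranges are therefore closed as well.
\qed

\appendix
\section{Multilinear Algebra}

We include the proof of the standard fact used above.

\begin{lem}\label{lem:alg}
Let $h$ be a Hermitian form on $T^{1,0}_xM$. The endomorphisms $h^\pm$ in
\eqref{eq:hpm} are Hermitian and independent of the orthonormal frame. On
$(0,q)$-forms, $h^+\geq A$ if $h$ has trace at least $A$ on every
$q$-dimensional subspace, and $h^-\geq A$ if $h$ has trace at least $A$ on
every $(n-1-q)$-dimensional subspace.
\end{lem}

\begin{proof}
Under a unitary change of frame $L'_a=\sum_ju_{aj}L_j$, we have
$h'_{ab}=\sum_{j,k}u_{aj}\bar u_{bk}h_{jk}$,
$\iota'_a=\sum_j\bar u_{aj}\iota_j$, and $e'_b=\sum_ku_{bk}e_k$. So
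$h^\pm$ do not change. In a frame that diagonalizes $h$,
\[
h^+\bar\omega_J=\Big(\sum_{j\in J}h_{jj}\Big)\bar\omega_J,\qquad
h^-\bar\omega_J=\Big(\sum_{j\notin J}h_{jj}\Big)\bar\omega_J,
\]
and the remaining assertions follow.
\end{proof}

\end{document}
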